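\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Individual Risk from Group Totals --- Optimal Learning without Individual Labels under Arbitrary Ecological Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outcomes such as recent HIV infection are often reported only as group totals, while covariates are recorded for unlabeled individuals. Existing methods recover individual risk from such data by restricting how the groups differ. We show that one additional unlabeled record per group removes the need for these restrictions, and we determine how much information the data then carry. Suppose each of $N$ groups reports the outcome total of $k$ members, the covariates of $m$ of those members, and the covariates of $r$ exchangeable members who were left out of the total. Individual risk is identified under arbitrary group-level confounding if and only if $m\ge1$ and $r\ge1$. For every covariate distribution and every class of risk functions with a given prevalence and values bounded away from 0 and 1, the minimax error equals, up to constants, that of a fully labeled sample of size $N\min(m,r)/V$. Here $V$ bounds the variability of the totals, and $V=k^2$ covers arbitrary groups. We also obtain the distribution-free minimax rate for classification, and concave, asymptotically normal procedures for logistic regression with or without unrestricted group intercepts.
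\end{abstract}

\section{Introduction}

HIV surveillance requires estimates of who is likely to have been infected recently, but household surveys do not observe recency. Sheng, Li, Bao and Li (2021) addressed this by fitting a logistic regression to published contingency tables together with unlabeled survey records. Their method assumes that one logistic model holds in every cell of the table, and their theory takes identifiability as a condition. A table supplies only one equation per cell, and an unmeasured difference between cells can be mistaken for a covariate effect. Their work leads to a general question: when do aggregated labels and unlabeled records determine individual risk, and how many labeled records are they worth?

This is the ecological inference problem of Robinson (1950). Without assumptions, group margins give only bounds (Duncan and Davis, 1953; Cross and Manski, 2002). Point estimates rest on some form of absence of group-level confounding (Goodman, 1953; Prentice and Sheppard, 1995; King, 1997), which McCartan and Kuriwaki (2025) formulate conditionally on observed covariates. Hybrid designs weaken this requirement by collecting individual labels (Haneuse and Wakefield, 2008).

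In machine learning the problem is called learning from label proportions. Quadrianto et al.\ (2009) assume that groups share their class-conditional distributions. When groups are independent random samples from one population, unbiased risk estimates are available (Busa-Fekete et al., 2023), and a group is worth about one labeled record (Applebaum et al., 2025). Chen et al.\ (2026) extend this effective sample size to more general structures chosen independently of the data, and show that learning can be impossible when the structure depends on the data. Clinics, survey clusters and districts are not formed independently of their members' covariates and outcomes.

In this article we allow arbitrary groups, and we distinguish unlabeled individuals who were \emph{counted} in the total from members of the same group who were \emph{uncounted}. Records of either kind alone do not identify individual risk. One record of each kind per group does. Our main result, Theorem~\ref{thm:main}, gives the equivalent number of labeled records, without logarithmic factors and without structural conditions on the risk model.

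Several ingredients have precedents. Our statistic is a within-group version of those of Busa-Fekete et al.\ (2023) and Applebaum et al.\ (2025), with uncounted members supplying the centering. The reduction of learning to the moments $E\{Yh(X)\}$ is used by Quadrianto et al.\ (2009) and Patrini et al.\ (2014). Chance variation in group composition (Hoxby, 2000) and sample splitting (Angrist and Krueger, 1995) are familiar in econometrics, and a shared random effect is used to mask a sum by Cohen, Hazan and Koren (2017). The passage from tests and divergences to minimax rates follows Le Cam (1973) and Birg\'e (2006); see also Prasadan and Neykov (2024). The main new technical step is a construction that hides an arbitrary risk function inside confounded groups, using a differential equation for the distribution of table margins.

Section~\ref{sec:main} gives the model and the main results. Section~\ref{sec:logit} treats logistic regression, and Section~\ref{sec:disc} discusses scope and limitations. All proofs are in the Appendix.

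\section{Learning individual risk from group totals}\label{sec:main}

\subsection{Statistical model for grouped data}

There are $N$ independent and identically distributed groups. A group has members $(X_i,Y_i)$, $i=1,\dots,k+r$, with covariates in an arbitrary measurable space and $Y_i\in\{0,1\}$. The first $k\ge2$ members are counted, and $S=\sum_{i\le k}Y_i$. For given $0\le m\le k$ and $r\ge0$ we observe
\[
O=(S;\ X_1,\dots,X_m;\ X_{k+1},\dots,X_{k+r}).
\]
Classical ecological inference and learning from label proportions have $m=k$ and $r=0$. A table combined with an independent survey corresponds to $m=0$.

Let $Q$ be the distribution of $X_1$, and let $\|\cdot\|$ be the norm of $L^2(Q)$. The target is the population risk function $f(x)=\Pr(Y_1=1\mid X_1=x)$. The prevalence is $\pi=\int f\,dQ$. We work under either of two conditions.

\begin{description}
\item[A1] The $k+r$ members of a group are exchangeable. In this case set $V=k^2$.
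\item[A2] Each group has a latent distribution $P$, given which its members are independent with law $P$. For a given $V\in[k,k^2]$, the quantity $v(P)=E\{(S-k\pi)^2\mid P\}$ satisfies $E\{v(P)\mid X_1\}\le V$ almost surely.
\end{description}

\noindent\textbf{Remark}: Any mechanism for forming groups satisfies A1 once the members are put in random order. Membership may depend on covariates and outcomes, and members may influence one another. Condition A2 implies exchangeability and gives sharper rates when the totals vary less. For example, if the group prevalences lie within $\tau$ of $\pi$, one may take $V=\min(k^2,k+k^2\tau^2)$. Neither condition requires groups to share a regression function.

\medskip
Let $\cM$ denote the set of all group laws satisfying the chosen condition, and define
\begin{equation}\label{eq:neff}
\ell=\min(m,r),\qquad n_*=\frac{N\ell}{V}.
\end{equation}
For $\kappa\in(0,1/2)$, a distribution $Q$ and a prevalence $\pi\in[\kappa,1-\kappa]$, write
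\[
\cG=\Big\{f:\ \kappa\le f\le1-\kappa,\ \int f\,dQ=\pi\Big\}.
\]

\subsection{Proposed statistic and identification}

Suppose $\ell\ge1$. For a function $h$, let $\bar h$ be its average over the $m$ observed counted members, and $\bar h^\circ$ its average over the $r$ uncounted members. For a centering constant $a\in[0,1]$, put
\begin{equation}\label{eq:T}
T(h)=\frac Sk\,\bar h^\circ+(S-ka)(\bar h-\bar h^\circ).
\end{equation}
A counted member and an uncounted member are exposed to the same group effects, but only the first contributes an outcome to $S$. The contrast in \eqref{eq:T} isolates that contribution.

\begin{theorem}\label{thm:id}
(a) Let $\ell\ge1$. For every law in $\cM$, every $a$ and every $h\in L^2(Q)$,
\[
E\,T(h)=E\{Y_1h(X_1)\}.
\]
Hence the distribution of $O$ determines $f$. If $a=\pi$, then $E\,T(h)^2\le 11\,V\|h\|^2/\ell$.

(b) Let $\ell=0$. There are $k_0$ and $t_0>0$, depending only on $\kappa$, such that the following holds for all $Q$ and $\pi\in[\kappa,1-\kappa]$. If $k\ge k_0$, a single distribution of $O$ is compatible with every $f\in\cG$. For any $k\ge2$, a single distribution of $O$ is compatible with every $f\in\cG$ satisfying $\sup|f-\pi|\le t_0$. The group laws involved have covariate distribution $Q$ and satisfy A2 with $V=k$.
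\end{theorem}

Appendices A1 and A3 prove the two parts. Part (b) shows that, with only one kind of record, infinitely many groups may reveal nothing about $f$ beyond its mean. This can happen even when the totals have variance of binomial order.

\subsection{Effective sample size}

Fix $Q$ and $\pi$, and let $\cF$ be any nonempty subset of $\cG$. Treating $Q$ and $\pi$ as known idealizes a large unlabeled survey and an external prevalence estimate, both of which Sheng et al.\ (2021) use.

Let $\eps_{\rm grp}(\cF)$ be the infimum of those $\eps$ for which some estimator based on the $N$ groups satisfies
\[
\Pr(\|\hat f-f\|>\eps)\le1/4
\]
under every law in $\cM$ with covariate distribution $Q$ and risk function $f\in\cF$. Define $\eps_{\rm lab}(\cF,n)$ in the same way for $n\ge0$ independent labeled pairs $(X,Y)$.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\kappa$, such that for all $Q$, $\pi$ and $\cF$ as above, and all $N,k,m,r,V$ with $\ell\ge1$,
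\[
C^{-1}\,\eps_{\rm lab}\big(\cF,\lceil Cn_*\rceil\big)\ \le\ \eps_{\rm grp}(\cF)\ \le\ C\,\eps_{\rm lab}\big(\cF,\lfloor n_*/C\rfloor\big).
\]
\end{theorem}

The proof is in Appendix A4. The class $\cF$ need not be convex, smooth or finite dimensional. Whenever a class has a labeled-data rate such as $\sqrt{p/n}$, $\sqrt{s\log(ep/s)/n}$ or $n^{-\alpha/(2\alpha+p)}$, its optimal rate from group totals is the same expression at $n=n_*$.

Formula \eqref{eq:neff} has three consequences. With $m=r=1$ and arbitrary groups, about $k^2$ groups replace one labeled record. With $m=r=k$ and $V$ of order $k$, one group replaces one record, so the rate known for homogeneous groups survives confounding. Finally, only the scarcer kind of unlabeled record affects the rate.

The lower bound rests on the following statement, proved in Appendix A2.

\begin{proposition}\label{prop:info}
Let $\ell\ge1$ and $k\le V\le k^2$. To each $f\in\cG$ one can assign a group law satisfying A2, with covariate distribution $Q$ and risk function $f$, so that the resulting distributions $\mathbb P_f$ of $O$ satisfy
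\[
\KL(\mathbb P_f,\mathbb P_{f'})\le C\,\frac{\ell}{V}\,\|f-f'\|^2\qquad(f,f'\in\cG),
\]
where $C$ depends only on $\kappa$.
\end{proposition}

\subsection{Classification with an unknown distribution}

The same effective sample size governs classification when $Q$ and $\pi$ are unknown and $f$ is unrestricted. Let $\cH$ be a class of $\{0,1\}$-valued functions, taken countable to avoid measurability questions, and let $R(h)=\Pr\{h(X_1)\ne Y_1\}$.

\begin{theorem}\label{thm:vc}
Let $\ell\ge1$, and let $\cH$ have finite VC dimension $d\ge2$. Up to universal constant factors,
\[
\inf_{\hat h}\ \sup_{\text{laws satisfying A1}}\Big\{E\,R(\hat h)-\inf_{h\in\cH}R(h)\Big\}\ \asymp\ \min\Big\{1,\ k\sqrt{\frac{d}{N\ell}}\Big\}.
\]
The rate is attained by minimizing the average of $\bar h^\circ-2T(h)$ over the groups, with any fixed $a$.
\end{theorem}

See Appendix A5 for the proof. In particular, omitting one randomly chosen member from each total makes every VC class learnable from label proportions, however the groups were formed.

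\section{Logistic regression from group totals}\label{sec:logit}

\subsection{Coefficient estimation}

Let $X_i\in\mathbb R^p$, and let $\bar X$ and $\bar X^\circ$ be the counted and uncounted covariate means. For the population logistic model, define
\begin{equation}\label{eq:L1}
L_1(\beta;O)=\beta^T\Big\{\frac Sk\bar X^\circ+(S-ka)(\bar X-\bar X^\circ)\Big\}-\frac1r\sum_{i>k}\log\big(1+e^{\beta^TX_i}\big).
\end{equation}
The counted members enter only through $S$ and $\bar X$, so none of their individual records need to be released.

One may instead want the within-group coefficients in the model
\begin{equation}\label{eq:FE}
\Pr(Y_i=1\mid X_i=x,P)=\operatorname{logit}^{-1}\{\alpha(P)+x^T\beta^*\},
\end{equation}
where the intercept $\alpha(P)$ may be arbitrarily related to the group's covariate distribution. For $m=k$, define
\begin{equation}\label{eq:L2}
L_2(\beta;O)=(S-ka)\,\beta^T(\bar X-\bar X^\circ)-\frac1{k-1}\log\sum_{\substack{I\subset\{1,\dots,k\}\\|I|=S}}\exp\Big\{\beta^T\sum_{i\in I}(X_i-\bar X)\Big\}.
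\end{equation}
This is the conditional logistic log-likelihood (Chamberlain, 1980), divided by $k-1$, with its one unobserved term replaced by an observed term of the same mean. Both criteria are concave in $\beta$. We estimate $\beta$ by maximizing the sum of the chosen criterion over groups.

\subsection{Asymptotic normality}

\begin{theorem}\label{thm:logit}
Let $\ell\ge1$ and $E|X_1|^2<\infty$. Consider either of the following cases.
\begin{enumerate}
\item[(a)] The group law is in $\cM$, $0<f<1$, and $EX_1X_1^T$ is nonsingular. Let $L=L_1$, and let $\beta^*$ maximize the expected individual-level logistic log-likelihood. This is the true coefficient if $f$ is logistic.
\item[(b)] Condition A2 and model \eqref{eq:FE} hold, $m=k$, and $\Pr(u^TX_1\ne u^TX_2)>0$ for every $u\neq0$. Let $L=L_2$.
\end{enumerate}
Then $\beta^*$ is the unique maximizer of $EL(\beta;O)$, and as $N\to\infty$,
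\[
\sqrt N(\hat\beta-\beta^*)\overset d\to \mathrm N(0,\Gamma^{-1}\Omega\,\Gamma^{-1}),\qquad \Gamma=-E\nabla^2L(\beta^*;O),\quad\Omega=\Var\nabla L(\beta^*;O).
\]
If $a=\pi$, then $\Omega\preceq 20\,(V/\ell)\,EX_1X_1^T$. If instead $r=0$, the coefficient in \eqref{eq:FE} is not identified in general, for any $k$, even with one binary covariate.
\end{theorem}

Appendix A6 contains the proof. The rank conditions are those required when all labels are observed, so aggregation adds no identifiability condition.

\section{Discussion}\label{sec:disc}

Group totals determine individual risk under arbitrary confounding exactly when covariates are seen for both counted and uncounted members. The data are then worth $N\min(m,r)/V$ labeled records. This suggests a design for sensitive outcomes: record covariates for a sample in each cluster, choose at random who enters the total, and release only that total as outcome information.

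The results have limits. They require many groups, and covariates for some counted members, so they do not extract more from the few published cells used for Malawi. Exchangeability is essential. It can be enforced by randomization, but it should not be presumed for people who decline testing. The lower bounds concern the worst case over groups, and a correct assumption of no confounding can give faster rates. The estimator behind Theorem~\ref{thm:main} is not computationally efficient in general, and we have not optimized the dependence of the constants on $\kappa$. We make no optimality claim for \eqref{eq:L2} within the narrower model \eqref{eq:FE}.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Angrist, J. and Krueger, A. (1995). Split-sample instrumental variables estimates of the return to schooling. \emph{J. Bus. Econom. Statist.} 13.
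\item Applebaum, L., Dick, T., Gentile, C., Kaplan, H. and Koren, T. (2025). Optimal learning from label proportions with general loss functions. arXiv:2509.15145.
\item Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42.
\item Busa-Fekete, R., Choi, H., Dick, T., Gentile, C. and Mu\~noz Medina, A. (2023). Easy learning from label proportions. \emph{NeurIPS}.
\item Chamberlain, G. (1980). Analysis of covariance with qualitative data. \emph{Rev. Econom. Stud.} 47.
\item Chen, A., Gentile, C., Kaplan, H. and Koren, T. (2026). Supervised learning with hidden correspondences. arXiv:2612.02241.
\item Cohen, A., Hazan, T. and Koren, T. (2017). Tight bounds for bandit combinatorial optimization. \emph{COLT}.
\item Cross, P. and Manski, C. (2002). Regressions, short and long. \emph{Econometrica} 70.
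\item Duncan, O. and Davis, B. (1953). An alternative to ecological correlation. \emph{Amer. Sociol. Rev.} 18.
\item Goodman, L. (1953). Ecological regressions and behavior of individuals. \emph{Amer. Sociol. Rev.} 18.
\item Haneuse, S. and Wakefield, J. (2008). The combination of ecological and case-control data. \emph{J. R. Stat. Soc. B} 70.
\item Hoxby, C. (2000). Peer effects in the classroom: learning from gender and race variation. NBER Working Paper 7867.
\item King, G. (1997). \emph{A Solution to the Ecological Inference Problem}. Princeton University Press.
\item Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1.
\item McCartan, C. and Kuriwaki, S. (2025). Identification and semiparametric estimation of conditional means from aggregate data. arXiv:2509.20194.
\item Niemiro, W. (1992). Asymptotics for M-estimators defined by convex minimization. \emph{Ann. Statist.} 20.
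\item Patrini, G., Nock, R., Rivera, P. and Caetano, T. (2014). (Almost) no label no cry. \emph{NeurIPS}.
\item Prasadan, A. and Neykov, M. (2024). Characterizing the minimax rate of nonparametric regression under bounded star-shaped constraints. arXiv:2401.07968.
\item Prentice, R. and Sheppard, L. (1995). Aggregate data studies of disease risk factors. \emph{Biometrika} 82.
\item Quadrianto, N., Smola, A., Caetano, T. and Le, Q. (2009). Estimating labels from label proportions. \emph{J. Mach. Learn. Res.} 10.
\item Robinson, W. (1950). Ecological correlations and the behavior of individuals. \emph{Amer. Sociol. Rev.} 15.
\item Sheng, B., Li, C., Bao, L. and Li, R. (2021). Probabilistic HIV recency classification --- a logistic regression without labeled individual level training data. arXiv:2104.05150.
\item Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
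\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\end{list}}

\section*{Appendix}

In A2--A4, $C$ denotes a constant that depends only on $\kappa$ and may change between lines.

\subsection*{A1. Proof of Theorem~\ref{thm:id}(a)}

Put $\mu_1=EY_1h(X_1)$ and $\mu_2=EY_2h(X_1)$. Exchangeability gives
\begin{equation}\label{eq:exch}
E(S\bar h)=\mu_1+(k-1)\mu_2,\qquad E(S\bar h^\circ)=k\mu_2,\qquad E(\bar h-\bar h^\circ)=0.
\end{equation}
Thus $ET(h)=\mu_2+(\mu_1-\mu_2)=\mu_1$. Taking indicators for $h$ determines the measure $f\,dQ$. Since $Q$ is observed, $f$ is determined.

The first term of \eqref{eq:T} has second moment at most $\|h\|^2$. Call the second term $U$. Under A1,
\[
E(\bar h-\bar h^\circ)^2=\Big(\frac1m+\frac1r\Big)\big\{\|h\|^2-Eh(X_1)h(X_2)\big\}\le\frac{4\|h\|^2}{\ell},
\]
so $EU^2\le4k^2\|h\|^2/\ell$.

Under A2 with $a=\pi$, condition on $P$. Let $\tilde Y_i$ and $\tilde h_i$ be $Y_i$ and $h(X_i)$ centered under $P$, and let $\sigma^2=E_P\tilde h_1^2$. Expanding the product,
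\[
E_P\Big(\sum_{i\le k}\tilde Y_i\Big)^2\Big(\sum_{i\le m}\tilde h_i\Big)^2
=mE_P\tilde Y_1^2\tilde h_1^2+m(k-1)\sigma^2E_P\tilde Y_1^2+2m(m-1)(E_P\tilde Y_1\tilde h_1)^2\le mk\sigma^2,
\]
because $|\tilde Y_1|\le1$ and $E_P\tilde Y_1^2\le1/4$. Also $S-k\pi=\sum_{i\le k}\tilde Y_i+(E_PS-k\pi)$, and $(E_PS-k\pi)^2\le v(P)$. Counted and uncounted members are independent given $P$, so
\[
E_PU^2\le\frac{2\{k+v(P)\}\sigma^2}m+\frac{v(P)\sigma^2}r\le\frac{2k+3v(P)}{\ell}\,E_Ph(X_1)^2 .
\]
By A2, $E\{v(P)h(X_1)^2\}\le V\|h\|^2$. Under either condition we therefore have
\begin{equation}\label{eq:U}
EU^2\le5V\|h\|^2/\ell .
\end{equation}
Since $V\ge\ell$ and $(1+\sqrt5)^2<11$, the claim follows. \qed

\subsection*{A2. Proof of Proposition~\ref{prop:info}}

Each group will contain $J$ types of individuals. We first construct finitely many patterns of risk across the types, then show that the patterns are hard to tell apart, and finally mix them to produce $f$.

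\medskip\noindent\emph{Step 1: risk patterns.}
For $\xi\in\{0,1\}^J$ with coordinate mean $\bar\xi$, set
\[
\delta_j(\xi)=\Big(1-\frac\kappa8\Big)\min\Big\{\frac\pi{\bar\xi},\frac{1-\pi}{1-\bar\xi}\Big\}(\xi_j-\bar\xi),
\]
where a ratio with zero denominator is $+\infty$. The minimum is at most 1. We have
\[
\sum_j\delta_j=0,\qquad \delta(0)=0,\qquad \kappa^2/8\le\pi+\delta_j\le1-\kappa^2/8 .
\]
If the $\xi_j$ are independent Bernoulli$(\pi)$, then $E\delta_1=0$ by symmetry, and hence
\begin{equation}\label{eq:gamma}
E(\delta_1\mid\xi_1)=\gamma(\xi_1-\pi)
\end{equation}
for a constant $\gamma$. By the law of large numbers, $\gamma\to1-\kappa/8$ as $J\to\infty$, uniformly in $\pi\in[\kappa,1-\kappa]$. Fix $J=J(\kappa)\ge2$ so that $1-\kappa/4\le\gamma\le1$. Put $e_\xi=\delta(\xi)/J$.

\medskip\noindent\emph{Step 2: random tables.}
Let $\mathbb H=\{z\in\mathbb R^J:\sum_jz_j=0\}$ and $\theta^0=(1/J,\dots,1/J)$. For $w=(\theta,y,c)$ with $\theta-\theta^0\in\mathbb H$, $y\in\mathbb R$ and $c\in\mathbb H$, define
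\[
P_w(Z=j,Y=1)=\theta_jy+c_j,\qquad P_w(Z=j,Y=0)=\theta_j(1-y)-c_j .
\]
The margins of this table are $\theta$ and $y$, and $c$ measures association. Let
\[
\mathcal R_\tau=\big\{w:\ |\theta-\theta^0|\le\eta,\ |y-\pi|\le\tau,\ \operatorname{dist}(c,\operatorname{conv}\{e_\xi\})\le\eta\big\}.
\]
By Step 1 we can choose $\eta=\eta(\kappa)\in(0,1/2]$ so that all cell probabilities are at least $\eta$ on $\mathcal R_\eta$. Take $\tau=\eta\sqrt V/k\le\eta$.

For $e\in\operatorname{conv}\{e_\xi\}$, let $\omega_e$ be the density of $w$ under which
\[
(\theta-\theta^0)/\eta,\qquad (y-\pi)/\tau,\qquad (c-e)/\eta
\]
are independent, each with density proportional to $\rho(z)=(1-|z|^2)_+^4$ on its own space. This density is supported in $\mathcal R_\tau$ and satisfies
\begin{equation}\label{eq:means}
\int\theta_j\,\omega_e=1/J,\qquad\int(\theta_jy+c_j)\,\omega_e=\pi/J+e_j .
\end{equation}
The function $\rho$ is twice continuously differentiable, and its first and second derivatives are bounded by $C\sqrt\rho$.

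Draw the members $(Z_i,Y_i)$ independently from $P_w$. Let $A$ and $A^\circ$ be the vectors of type counts among the $m$ observed counted members and the $r$ uncounted members. The probability function of $(A,S,A^\circ)$ is $W=KB$, where $K$ is that of $(A,S)$, and $B$ is multinomial$(r,\theta)$ and does not depend on $(y,c)$. Write $p_e=\int\omega_eW\,dw$.

\medskip\noindent\emph{Step 3: a differential equation.}
Fix $e=e_\xi$, and let $D_\theta=e\cdot\nabla_\theta$ and $D_c=e\cdot\nabla_c$. We claim that
\begin{equation}\label{eq:pde}
kD_cK=\partial_yD_\theta K+(c\cdot\nabla_c)D_cK .
\end{equation}
For $m=k$ this is the classical hypergeometric relation for two-way tables, in different coordinates. To verify it for all $m$, note that the generating function $G=E_w(z^At^S)$ is
\[
G=\varphi^mb^{k-m},\qquad b=1+y(t-1),\qquad \varphi=(\theta\cdot z)b+(c\cdot z)(t-1).
\]
Differentiation gives
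\begin{align*}
D_cG&=m(e\cdot z)(t-1)\varphi^{m-1}b^{k-m},\\
\partial_yD_\theta G&=m(e\cdot z)(t-1)b^{k-m}\big\{(m-1)\varphi^{m-2}(\theta\cdot z)b+(k-m+1)\varphi^{m-1}\big\}.
\end{align*}
Substituting $(\theta\cdot z)b=\varphi-(c\cdot z)(t-1)$ turns the second line into $kD_cG-(c\cdot\nabla_c)D_cG$. Comparing coefficients proves \eqref{eq:pde}.

\medskip\noindent\emph{Step 4: the patterns are close.}
For $s\in[0,1]$ write $\omega=\omega_{se}$, $p=p_{se}$ and $\dot p=\partial p/\partial s=\int\omega D_cW$. Apply \eqref{eq:pde} and integrate by parts. There are no boundary terms, so
\begin{equation}\label{eq:I}
k\dot p=-\int(\partial_y\omega)\,B\,D_\theta K+\int\{D_c\operatorname{div}_c(c\,\omega)\}\,W .
\end{equation}
Using $BD_\theta K=D_\theta W-KD_\theta B$ and integrating by parts once more,
\begin{equation}\label{eq:II}
k\dot p=\int(\partial_y\omega)\,K\,D_\theta B+\int(\mathcal L\omega)\,W,\qquad
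\mathcal L\omega=D_\theta\partial_y\omega+D_c\operatorname{div}_c(c\,\omega).
\end{equation}

In what follows, unindexed sums run over the values of $(A,S,A^\circ)$. If $\dot p=\int\Psi\,\omega W$, then the Cauchy--Schwarz inequality gives $\sum\dot p^2/p\le\sum\int\Psi^2\omega W$. The properties of $\rho$ imply
\[
\int\frac{(\partial_y\omega)^2}{\omega}+\int\frac{(D_\theta\partial_y\omega)^2}{\omega}\le\frac C{\tau^2},\qquad
\int\frac{\{D_c\operatorname{div}_c(c\,\omega)\}^2}{\omega}\le C .
\]
For fixed $w\in\mathcal R_\tau$ we also have
\[
\sum(D_\theta K/K)^2W\le Cm,\qquad \sum(D_\theta B/B)^2W\le Cr .
\]
Indeed, $(A,S)$ is a function of $m$ independent pairs, each with Fisher information at most $|e|^2/\eta$ in the direction $D_\theta$, and of $k-m$ labels whose law does not involve $\theta$. The bound for $B$ follows in the same way.

Thus \eqref{eq:I} bounds $k^2\sum\dot p^2/p$ by $C(m+1)/\tau^2$, and \eqref{eq:II} bounds it by $C(r+1)/\tau^2$. Since $\ell\ge1$ and $k^2\tau^2=\eta^2V$,
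\begin{equation}\label{eq:hell}
\sum\frac{(p_{e_\xi}-p_0)^2}{p_{e_\xi}+p_0}\le2\sum\big(\sqrt{p_{e_\xi}}-\sqrt{p_0}\big)^2\le\frac12\int_0^1\sum\frac{\dot p^2}p\,ds\le\frac{C\ell}V .
\end{equation}

\medskip\noindent\emph{Step 5: embedding $f$.}
For $f\in\cG$ put $u_f=\pi+(f-\pi)/\gamma$. Then $\int u_f\,dQ=\pi$. For any $\gamma\in[1-\kappa/2,1]$ we have $|u_f-f|\le\kappa/2$, so $\kappa/2\le u_f\le1-\kappa/2$. Generate a group as follows.
\begin{enumerate}
\item Draw $x_1,\dots,x_J$ independently from $Q$.
\item Given these, draw independent $\xi_j\sim\text{Bernoulli}(u_f(x_j))$.
\item Draw $w$ from $\omega_{e_\xi}$.
\item Draw the members $(Z_i,Y_i)$ independently from $P_w$, and set $X_i=x_{Z_i}$.
\end{enumerate}
Condition A2 holds, because $ky(1-y)+k^2(y-\pi)^2\le k/4+\eta^2V\le V$. By \eqref{eq:means}, $X_1$ has law $Q$. The variables $\xi_2,\dots,\xi_J$ are independent Bernoulli$(\pi)$ and independent of $(x_1,\xi_1)$. Hence symmetry, \eqref{eq:means} and \eqref{eq:gamma} give, for bounded $h$,
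\[
EY_1h(X_1)=E\big[h(x_1)\{\pi+\delta_1(\xi)\}\big]=\int h\,\{\pi+\gamma(u_f-\pi)\}\,dQ=\int hf\,dQ .
\]
So the risk function is $f$.

The observation $O$ can be generated from $(x_1,\dots,x_J,A,S,A^\circ)$ by ordering the types at random, without knowledge of $f$. It suffices to bound the divergence for this larger observation. Given the $x_j$, the law of $(A,S,A^\circ)$ is $q_f=\sum_\xi\lambda_f(\xi)p_{e_\xi}$, where the product Bernoulli weights satisfy
\[
\lambda_f(\xi)\ge(\kappa/2)^J,\qquad \sum_\xi|\lambda_f(\xi)-\lambda_{f'}(\xi)|\le2\sum_j|u_f(x_j)-u_{f'}(x_j)| .
\]
Now $q_f-q_{f'}=\sum_\xi\{\lambda_f(\xi)-\lambda_{f'}(\xi)\}(p_{e_\xi}-p_0)$. Since $e_0=0$, we also have $q_{f'}\ge(p_{e_\xi}+p_0)/C$ for every $\xi$. The triangle inequality and \eqref{eq:hell} yield
\[
\KL(q_f,q_{f'})\le\sum\frac{(q_f-q_{f'})^2}{q_{f'}}\le\frac{C\ell}V\sum_j\{f(x_j)-f'(x_j)\}^2 .
\]
The law of the $x_j$ does not depend on $f$, so averaging over them completes the proof. \qed

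\subsection*{A3. Proof of Theorem~\ref{thm:id}(b)}

Use the construction of A2 with $V=k$, so that $\tau=\eta/\sqrt k$. If $m=0$, then $W$ does not depend on $c$. All the $p_{e_\xi}$ coincide, and Step 5 proves the claim for every $k$.

Now let $r=0$, so that $B=1$. Define
\[
\nu_\xi=\frac1k\int_0^1\mathcal L\omega_{se_\xi}\,ds,\qquad \Delta_\xi=\omega_{e_\xi}-\omega_0-\nu_\xi ,
\]
where $\mathcal L$ is taken in the direction $e_\xi$. Equation \eqref{eq:II} shows that $\int\Delta_\xi W=0$ for every value of the data. Integration by parts and \eqref{eq:means} give
\[
\int\Delta_\xi=\int\theta_j\Delta_\xi=0,\qquad\int(\theta_jy+c_j)\Delta_\xi=(1-1/k)\,e_{\xi,j}.
\]
Let $\Lambda$ be the uniform density on $\mathcal R_\tau$. The range of $c$ is invariant under permutations of the coordinates, so $\Lambda$ satisfies \eqref{eq:means} with $e=0$. By scaling, $\omega_e\le C\Lambda$ and $|\nu_\xi|\le C\Lambda/(k\tau)\le C\Lambda/\sqrt k$.

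For $k\ge k_0$, with $k_0\ge8/\kappa$ sufficiently large, the function
\[
\tilde\omega_\xi=(1-\kappa/8)(\omega_0+\Delta_\xi)+(\kappa/8)\Lambda
\]
is therefore a probability density, because $\omega_0+\Delta_\xi\ge-|\nu_\xi|$. It satisfies \eqref{eq:means} with $e=(1-\kappa/8)(1-1/k)e_\xi$. Repeat the construction in Step 5 with $\tilde\omega_\xi$ in place of $\omega_{e_\xi}$, and with
\[
\tilde\gamma=(1-\kappa/8)(1-1/k)\gamma\ \in\ [1-\kappa/2,1]
\]
in place of $\gamma$ in the definition of $u_f$. The resulting law satisfies A2 and has covariate distribution $Q$ and risk function $f$. Since $\int\tilde\omega_\xi W$ does not depend on $\xi$, the law of $O$ does not depend on $f$.

For arbitrary $k\ge2$, take instead $\tilde\omega_\xi=\Lambda+t\Delta_\xi$, which is a density for a small $t=t(\kappa)>0$. Then $\tilde\gamma=t(1-1/k)\gamma\ge t/4$, and $u_f$ takes values in $[0,1]$ whenever $\sup|f-\pi|\le t_0=\kappa t/4$. The same argument applies. \qed

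\subsection*{A4. Proof of Theorem~\ref{thm:main}}

Let $M(\eps)$ be the supremum of the sizes of subsets of $\cF$ whose distinct elements are at distances in $[\eps,4\eps]$. For real $n\ge0$ define the nonincreasing function
\[
\psi(n)=\sup\big\{\eps>0:\ M(\eps)\ge\max(2,e^{n\eps^2})\big\},\qquad\sup\emptyset=0 .
\]
The following lemma is a form of the Le Cam--Birg\'e argument. Minimax error is defined as in Section~\ref{sec:main}, and nuisance parameters are allowed.

\begin{lemma}\label{lem:entropy}
(i) If an experiment contains, for each $f\in\cF$, a data law with parameter $f$, and these laws have pairwise divergences at most $n\|f-f'\|^2$, then its minimax error is at least $\psi(160n)/2$.

(ii) Suppose every pair $\{f,f'\}\subset\cF$ has a test with the following property: if the true parameter lies within $\|f-f'\|/4$ of one member, the test selects the other with probability at most $2e^{-n\|f-f'\|^2}$. Then the minimax error is at most $5\psi(n/10)$.
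\end{lemma}

\begin{proof}
(i) For any $\eps$ in the set defining $\psi(160n)$, choose a finite family of $M\ge2$ functions at distances in $[\eps,4\eps]$ with $\log M\ge160n\eps^2$. Their divergences are at most $0.1\log M$. If $M\ge3$, Fano's inequality shows that every test among them has maximal error at least $0.9-\log2/\log3>1/4$. If $M=2$, Pinsker's inequality gives maximal error above $0.4$. An estimator with error below $\eps/2$ identifies the true member, so the minimax error is at least $\eps/2$.

(ii) Put $n'=n/10$ and fix $\eps>\psi(n')$. For every $t\ge\eps$, either $M(t)=1$ or $2\le M(t)<e^{n't^2}$. Let $\mathcal N$ be a maximal subset of $\cF$ with pairwise distances at least $\eps$. An open ball of radius $2t$ in $\cF$ is covered by at most $M(t)$ open balls of radius $t$, and one of radius $2\eps$ contains at most $M(\eps)$ points of $\mathcal N$. With $z_j=n'4^j\eps^2$, a ball of radius $2^{j+1}\eps$ therefore contains at most
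\[
\prod_{i=0}^jM(2^i\eps)\le e^{4z_j/3}
\]
points of $\mathcal N$. In particular, $\mathcal N$ is finite.

Run the tests on all pairs in $\mathcal N$. Let $D(f)$ be the largest distance from $f$ to a point that defeats it, or zero if there is none. Let $\hat f$ minimize $D$ over $\mathcal N$. Choose $f_0\in\mathcal N$ within $\eps$ of the truth. If $\hat f\ne f_0$, one of them defeats the other, so $\|\hat f-f_0\|\le D(f_0)$.

For $j\ge2$, consider the points of $\mathcal N$ whose distance from $f_0$ lies in $[2^j\eps,2^{j+1}\eps)$. If there are any, then $M(2^j\eps)\ge2$, and so $z_j>\log2$. A union bound gives
\[
\Pr\{D(f_0)\ge4\eps\}\le\sum_{j:\,z_j>\log2}2e^{4z_j/3-10z_j}\le2\sum_{i\ge0}2^{-8\cdot4^i}<\frac14 .
\]
The error is thus at most $5\eps$ with probability at least $3/4$.
\end{proof}

We now construct tests from the groups. For $h=f'-f$ and $a=\pi$, consider
\[
T(h)-\tfrac12\int h\,(f+f')\,dQ .
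\]
By Theorem~\ref{thm:id}(a), its mean is at most $-\|h\|^2/4$ if the truth is within $\|h\|/4$ of $f$, and at least $\|h\|^2/4$ if the truth is that close to $f'$. Its variance is at most $\sigma^2\|h\|^2$, where $\sigma^2=11V/\ell$.

Average this statistic over disjoint blocks of $b=\lceil64\sigma^2/\|h\|^2\rceil\le65\sigma^2/\|h\|^2$ groups. By Chebyshev's inequality, each block average fails to have the correct sign with probability at most $1/4$. By Hoeffding's inequality, a majority vote over the blocks errs with probability at most
\[
e^{-\lfloor N/b\rfloor/8}\le2\exp\{-N\|h\|^2/(520\sigma^2)\}.
\]
Together with Proposition~\ref{prop:info} and Lemma~\ref{lem:entropy}, this gives
\[
\tfrac12\psi(Cn_*)\le\eps_{\rm grp}(\cF)\le5\psi(n_*/C).
\]
The lower bound also covers A1, since laws satisfying A2 are exchangeable.

For $n$ labeled records, the same test works with $Yh(X)$ in place of $T(h)$ and $\sigma^2=1$. The divergence is at most $n\|f-f'\|^2/\{\kappa(1-\kappa)\}$. Enlarging $C$ if necessary,
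\[
\tfrac12\psi(Cn)\le\eps_{\rm lab}(\cF,n)\le5\psi(n/C).
\]
Since $\psi$ is nonincreasing, the two displays imply
\[
\tfrac1{10}\,\eps_{\rm lab}(\cF,\lceil C^2n_*\rceil)\le\eps_{\rm grp}(\cF)\le10\,\eps_{\rm lab}(\cF,\lfloor n_*/C^2\rfloor),
\]
which proves the theorem. \qed

\subsection*{A5. Proof of Theorem~\ref{thm:vc}}

Constants in this proof are universal. We use symmetrization, the contraction principle, and the standard chaining bound
\[
E\sup_{h\in\cH}\Big|\sum_{i\le n}\epsilon_ih(x_i)\Big|\le C\sqrt{dn}
\]
for fixed points $x_i$ and independent random signs $\epsilon_i$ (Vershynin, 2018, Chapters 6 and 8).

The criterion for one group is
\[
\bar h^\circ-2T(h)=(1-2S/k)\bar h^\circ-2(S-ka)(\bar h-\bar h^\circ),
\]
and its mean is $R(h)-\pi$. The two multipliers are bounded in absolute value by $1$ and $2k$. Indexing groups by $g$, the expected excess risk of the minimizer is therefore at most
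\[
\frac CN\,E\sup_h\Big|\sum_g\epsilon_g\bar h_g^\circ\Big|+\frac{Ck}N\,E\sup_h\Big|\sum_g\epsilon_g(\bar h_g-\bar h_g^\circ)\Big| .
\]
By Jensen's inequality, the first term is at most $C\sqrt{d/N}$. In the second, Jensen's inequality and exchangeability let us replace $\bar h_g-\bar h^\circ_g$ by
\[
\ell^{-1}\sum_{i\le\ell}\{h(X_{g,i})-h(X_{g,k+i})\}.
\]
Swapping the members of any of these $N\ell$ pairs preserves the law of the covariates, so each difference may be given its own independent sign. Conditioning on the covariates bounds the second term by $Ck\sqrt{d/(N\ell)}$. Since $\ell\le k$ and the excess risk is at most 1, the upper bound follows.

For the lower bound, let $d'=\lfloor d/2\rfloor$, and let $Q$ be uniform on $d'$ pairs of points from a shattered set. For $\zeta\in\{-1,1\}^{d'}$ and $t\le1/4$, let $f_\zeta$ take the values $1/2+t\zeta_j$ and $1/2-t\zeta_j$ on the $j$th pair. The class $\cH$ contains a Bayes rule, and the excess risk of any classifier is $2t$ times the $Q$-probability that it disagrees with this rule.

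Apply Proposition~\ref{prop:info} with $\kappa=1/4$, $\pi=1/2$ and $V=k^2$. If $\zeta$ and $\zeta'$ differ in one coordinate, the divergence for $N$ groups is at most $Cn_*t^2/d'$. Take $t=c_0\min\{1,\sqrt{d'/n_*}\}$ with $c_0$ small enough that this is at most $1/2$. Pinsker's inequality then bounds the total variation distance by $1/2$. As in Assouad's lemma (Tsybakov, 2009), for uniform $\zeta$ any estimated classifier disagrees with the Bayes rule at each point with probability at least $1/4$. Its average excess risk is at least $t/2$. \qed

\subsection*{A6. Proof of Theorem~\ref{thm:logit}}

We use the following result of Niemiro (1992). Suppose $L(\cdot\,;O)$ is concave, its gradient is square integrable for each $\beta$, and $EL$ is twice differentiable with negative definite Hessian at its unique maximizer. Then empirical maximizers are asymptotically normal with the sandwich covariance.

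For both criteria, the gradient is bounded by a multiple of $\sum_i|X_i|$ and the Hessian by a multiple of $\sum_i|X_i|^2$, uniformly in $\beta$. This gives the integrability and differentiability conditions. It remains to identify the maximizer and check definiteness.

In case (a), Theorem~\ref{thm:id} gives
\[
EL_1(\beta;O)=E\{Y_1\beta^TX_1-\log(1+e^{\beta^TX_1})\}.
\]
Its Hessian is negative definite because $EX_1X_1^T$ is nonsingular. Since also $0<f<1$, it tends to $-\infty$ along every ray. It therefore has a unique maximizer.

In case (b), \eqref{eq:exch} gives
\[
E\sum_{i\le k}Y_i(X_i-\bar X)=(k-1)\,E\{(S-ka)(\bar X-\bar X^\circ)\}.
\]
Hence $(k-1)EL_2(\beta;O)$ is the expected conditional log-likelihood, at $\beta$, of $(Y_1,\dots,Y_k)$ given $S$, the covariates and $P$. This conditional likelihood does not involve $\alpha(P)$, and its expected logarithm is maximized at $\beta^*$.

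The matrix $-(k-1)\nabla^2L_2$ is the covariance of $\sum_{i\in I}X_i$ under a distribution that charges every set $I$ of size $S$. It is positive in the direction $u$ whenever $0<S<k$ and the $u^TX_i$ are not all equal. This event has positive probability. So the expected Hessian is negative definite, and the maximizer is unique.

For the bound on $\Omega$, take $h(x)=u^Tx$. The derivative in the direction $u$ of the last term has second moment at most $\|h\|^2$ in \eqref{eq:L1}. In \eqref{eq:L2} it has second moment at most
\[
\frac{k}{(k-1)^2}\,E\sum_{i\le k}\{u^T(X_i-\bar X)\}^2\le2\|h\|^2 .
\]
Combining these bounds with Theorem~\ref{thm:id}(a) and \eqref{eq:U}, respectively, gives $u^T\Omega u\le20V\|h\|^2/\ell$.

Finally let $r=0$ and $X\in\{0,1\}$. A group law in \eqref{eq:FE} with coefficient $\beta$ can be written as $P(X=x,Y=y)\propto z^xt^ye^{\beta xy}$ with $z,t>0$. The statistic $(\sum_{i\le k}X_i,S)$ is sufficient. Its probability at $(j,s)\in\{0,\dots,k\}^2$ is proportional to $c_\beta(j,s)z^jt^s$, where $c_\beta(j,s)>0$ does not depend on $(z,t)$.

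Let $(z,t)$ range over a $(k+1)\times(k+1)$ grid. By the Vandermonde determinant, the resulting probability vectors form a basis of $\mathbb R^{(k+1)^2}$, and this basis varies continuously with $\beta$. The uniform mixture of the vectors at $\beta^*$ therefore has positive coordinates in the basis at every nearby $\beta$. These coordinates sum to one, so they define a mixture of groups with coefficient $\beta$ and the same observed distribution. \qed

\end{document}
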